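\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PS}{\mathcal{P}_\Sigma}
\newcommand{\pc}{\langle p^c\rangle}
\newcommand{\lCR}{\lambda\mathbf{CR}}
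\newcommand{\lCRan}{\lambda\mathbf{CR}^{\mathrm{an}}}
\newcommand{\lSp}{\lambda\mathbf{Sp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraic K-theory, animated $\lambda$-rings and the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ubner has suggested that the base change $K(A)\otimes_{\Sph}\Z$ of the connective K-theory of an animated ring $A$ is an animated $\lambda$-ring. We show that this fails for every $A\neq0$, and that away from $2$ it becomes true when the sphere is replaced by the image of $J$. The reason is that K-theory carries a homotopy coherent $\lambda$-structure modelled on $K(1)$-local $\Einf$-rings. Integrally, base change along $K(\Z)\to\Z$ gives an animated $\lambda$-ring. In characteristic $p$ no base change is needed: $p$-local K-theory is itself an animated $\lambda$-ring, in a unique way.
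\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exterior powers make the Grothendieck group $K_0(A)$ of a commutative ring into a $\lambda$-ring. This paper is about the structure they induce on the whole connective K-theory spectrum $K(A)$. A candidate comes from work of H\"ubner \cite{Hub}, who describes the $\infty$-category $\lCRan$ of animated $\lambda$-rings in terms of coherently commuting Frobenius lifts. She expects that $K(A)\otimes_\Sph\Z$ is an example for animated rings $A$ \cite[Section 1]{Hub}. Our first result says that this never happens.

\begin{theorem}[Theorem \ref{thm:sphere}]\label{intro:sphere}
Let $A$ be a non-zero animated ring and $p$ an odd prime. The graded ring $\pi_*(K(A)\otimes_\Sph\Z_{(p)})$ is not the homotopy ring of any animated ring.
\end{theorem}

The problem is the base $\Sph$. Write $L_p$ for $K(1)$-localisation at $p$, and define a connective $\Einf$-ring by
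\begin{equation}\label{eq:j}
 j=\Zh\times_{\prod_p\Z_p}\prod_p\tau_{\geq0}L_p\Sph ,
\end{equation}
where $p$ runs over the odd primes. We have $\pi_0j=\Zh$, and the higher homotopy groups of $j$ are the odd part of the image of the $J$-homomorphism.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:j}
There is a map of $\Einf$-rings $j\to K(\Z)[\frac12]$ such that
\[
 K(A)[\tfrac12]\otimes_j\Zh
\]
is an animated $\lambda$-ring, functorially in the animated ring $A$. On $\pi_0$ this is the usual $\lambda$-structure of $K_0(A)[\frac12]$.
\end{theorem}

The base cannot be made smaller: the homotopy groups of $j$ are a summand of those of every ring spectrum which maps to $K(\Z)[\frac12]$, once $2$ is inverted (Remark \ref{rmk:optimal}).

\subsection*{What structure does K-theory carry before base change?}

Let $\pc$ be the multiplicative monoid of positive integers prime to $p$. A $\lambda$-structure on a $\Z_{(p)}$-algebra amounts to a $\delta$-structure together with a compatible action of $\pc$. On the other hand, $\pi_0$ of a $K(1)$-local $\Einf$-ring is a $\delta$-ring. This suggests the following definition.

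\begin{definition}[Definitions \ref{def:glued} and \ref{def:spectral}]
A \emph{glued $\lambda$-ring} consists of a $\lambda$-$\Zh$-algebra $R_0$ and, for every odd prime $p$, of a $K(1)$-local $\Einf$-ring $R_p$ with an action of $\pc$ and a map of $\lambda$-rings $R_0\to\pi_0R_p$. The $\infty$-category $\lSp$ of \emph{spectral $\lambda$-rings} is freely generated under sifted colimits by the free glued $\lambda$-rings on finitely many generators.
\end{definition}

A spectral $\lambda$-ring has an underlying connective $\Einf$-$j$-algebra. Its base change along $j\to\Zh$ is the universal animated $\lambda$-ring to which it maps (Proposition \ref{prop:lin}). Theorem \ref{intro:j} is therefore a consequence of our main result:

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
The functor $A\mapsto K(A)[\frac12]$ lifts from connective $\Einf$-rings to spectral $\lambda$-rings.
\end{theorem}

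Informally, K-theory carries the power operations of $K(1)$-local $\Einf$-rings with all their coherences. This holds even when $L_pK(A)$ vanishes, as it does for $A=\F_p$.

\subsection*{What happens at the prime $2$, and in characteristic $p$?}

We do not know a $2$-primary version of Theorems \ref{intro:j} and \ref{intro:main}. Over a larger base there is an integral statement.

\begin{theorem}[Theorem \ref{thm:integral}]\label{intro:integral}
The $\Einf$-ring $K(A)\otimes_{K(\Z)}\Z$ is an animated $\lambda$-ring, functorially in the animated ring $A$.
\end{theorem}

In characteristic $p$ the base change disappears after localising at $p$.

\begin{theorem}[Theorem \ref{thm:charp}]\label{intro:charp}
For animated $\F_p$-algebras $A$, the $\Einf$-ring $K(A)_{(p)}$ is itself an animated $\lambda$-ring, functorially in $A$. The space of such functorial structures extending the usual one on $K_0$ is contractible. The Frobenius lift $\psi^p$ is induced by the Frobenius of $A$.
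\end{theorem}

In particular, $p$-local K-theory in characteristic $p$ is represented by a simplicial commutative ring, and the K-groups have divided powers. A similar statement holds modulo the Bott element over an algebraically closed field (Corollary \ref{cor:div}). The $\lambda$-structures of Theorems \ref{intro:integral} and \ref{intro:charp} extend to the non-connective K-theory of schemes of finite type (Theorem \ref{thm:nonconn}).

\subsection*{Let us explain the idea of the proof}

K-theory is tautologically an algebra over the Lawvere theory of all its natural operations. Hence $K(A)$ is a sifted colimit of free algebras for this theory. These turn out to be flat over $K(\Z)$, and their $\pi_0$ is an ordinary $\lambda$-ring. Base change to $\Z$ therefore produces a sifted colimit of discrete $\lambda$-rings.

To descend from $K(\Z)$ to $j$, we keep only the operations which commute with duality. This loses nothing on $\pi_0$. It does remove the Borel classes and the classes of the units $p\in K_1(\Z[1/p])$. By the Quillen--Lichtenbaum conjecture, now a theorem, these are the only reasons why $K(\Z)[\frac12]$ cannot be assembled from its $K(1)$-localisations as in \eqref{eq:j}. So the equivariant free algebras are glued $\lambda$-rings.

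\subsection*{How does this relate to earlier work?}

Exterior power operations on higher K-groups go back to Quillen, Hiller \cite{Hil} and Kratzer \cite{Kra}; see \cite{HKT} for schemes. Riou \cite{Rio} classified the natural operations on the K-theory of smooth schemes and obtained a $\lambda$-ring object in the motivic homotopy category. Section \ref{sec:ops} is his computation, with the coefficients that we need. Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} made the K-theory space functorial in polynomial functors. This gives operations on spaces and suggests that a coherent $\lambda$-structure should exist. Myers \cite{Mye} relates $\lambda$-operations on the K-theory of rational symmetric monoidal categories to power operations of height one.

That the sphere acts on K-theory through the image of $J$ is an insight of Mitchell \cite{Mit}; see also \cite{DM}. Deforming an algebraic theory by animating free objects of a homotopical one is an idea of Goerss--Hopkins and Pstr\k{a}gowski, developed for power operations by Balderrama \cite{Bal}. Derived $\lambda$-rings were introduced in \cite{Ant} and described by Frobenius lifts in \cite{AHKN}. To our knowledge, none of the theorems above has appeared before.

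\subsection{Organisation of the paper}

Section \ref{sec:ops} computes the natural operations on K-theory. In Section \ref{sec:colim} we write K-theory as a sifted colimit and prove Theorems \ref{intro:integral} and \ref{intro:charp}. Spectral $\lambda$-rings are introduced in Section \ref{sec:spectral}, and Section \ref{sec:main} contains the main theorem. We prove Theorem \ref{intro:sphere} in Section \ref{sec:sphere} and treat non-connective K-theory in Section \ref{sec:nonconn}.

\subsection{Background and Notation}

We follow \cite{HTT,HA}. For a small $\infty$-category $\mathcal C$ with finite coproducts, $\PS(\mathcal C)$ consists of the product preserving presheaves on $\mathcal C$. A functor $\Phi$ from $\mathcal C$ to an $\infty$-category with sifted colimits extends uniquely to a sifted colimit preserving functor $\tilde\Phi$ on $\PS(\mathcal C)$ \cite[5.5.8.15]{HTT}. The functor $\Omega^\infty$ on connective $\Einf$-rings is conservative and preserves sifted colimits.

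We write $\Lambda_n$ for the free $\lambda$-ring on $x_1,\dots,x_n$. The category of smooth separated $k$-schemes of finite type is $\Sm_k$. The following three propositions collect the results that we quote.

\begin{proposition}[$\lambda$-rings and animated rings]\label{bg:lambda}\leavevmode
\begin{enumerate}
\item Let $\Z'$ be a subring of $\Q$. Animated $\lambda$-$\Z'$-algebras form $\PS$ of the category of the free algebras $\Lambda_n\otimes\Z'$. The forgetful functor $\lCRan\to\CAlg_\Z$ preserves colimits \cite[Sections 6 and 8]{Hub}.
\item A $\lambda$-$\Z_{(p)}$-algebra is the same as a $\delta$-$\Z_{(p)}$-algebra with an action $m\mapsto\psi^m$ of $\pc$ by $\delta$-ring maps. The ring $\Lambda_n\otimes\Z_{(p)}$ is polynomial on the elements $\delta^i\psi^m(x_a)$ with $i\geq0$ and $m\in\pc$ \cite[Sections 7 and 8]{Hub}.
\item The homotopy ring of an animated ring has natural divided powers on elements of positive even degree \cite{Car}. The Frobenius of an animated $\F_p$-algebra is zero on $\pi_i$ for $i>0$ \cite[Section 11]{BS}.
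\end{enumerate}
\end{proposition}

\begin{proposition}[K-theory]\label{bg:K}\leavevmode
\begin{enumerate}
\item (Bhatt--Lurie) Let $k$ be a commutative ring. Connective K-theory of animated $k$-algebras is left Kan extended from smooth $k$-algebras, and the colimits involved are sifted \cite[Appendix A]{EHKSY}.
\item (Quillen, Borel) For $i>0$, the group $K_i(\F_p)$ is finite of order prime to $p$, and $K_i(\Z)$ is finitely generated. The latter is finite unless $i=5,9,13,\dots$ \cite[Chapter IV]{Wei}. In these degrees, duality of vector bundles acts by $-1$ on $K_i(\Z)\otimes\Q$ \cite{FH}.
\item (Quillen--Lichtenbaum) For $p$ odd and $i\geq0$, the map
\[
 K_i(\Z[1/p])\otimes\Z_p\to\pi_iL_pK(\Z[1/p])\cong\pi_iL_pK(\Z)
\]
is an isomorphism \cite{Tho,Voe}, \cite[VI.8]{Wei}.
\item (Motivic Snaith theorem) In motivic spectra over $\Z$, the map of $\Einf$-rings $\Sigma^\infty_+\Pic\to\mathrm{KGL}$ is the localisation at the Bott element $\beta=1-[\mathcal O(-1)]$ on $\mathbf P^1$ \cite{GS,SO}, \cite[Section 3]{BH}. The spectrum $\mathrm{KGL}$ represents $K$ on $\Sm_\Z$.
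\end{enumerate}
\end{proposition}

In degrees $0$ and $1$, part (3) is read off from Thomason's descent spectral sequence. Indeed, $\Z[1/p]$ has $p$-cohomological dimension at most two, trivial Picard group and no odd torsion in its Brauer group.

\begin{proposition}[$K(1)$-local rings]\label{bg:K1}
Let $p$ be odd.
\begin{enumerate}
\item The group $\pi_iL_p\Sph$ is $\Z_p$ for $i=0,-1$ and finite otherwise. For $i>0$ it vanishes unless $2p-2$ divides $i+1$.
\item For a $K(1)$-local $\Einf$-ring $R$, the ring $\pi_0R$ is naturally a $\delta$-ring. For every $\Einf$-map $\Sph[t^{\pm1}]\to R$ from the group ring of $\Z$, we have $\delta(t)=0$ \cite{Hop}.
\item The free $K(1)$-local $\Einf$-ring on a set of classes $y_b$ of degree zero is $L_p$ of a sum of spheres, indexed by the monomials in the $\delta^i(y_b)$.
\end{enumerate}
\end{proposition}

For (3), the monomials define a map from the sum of spheres. It is an equivalence on $p$-complete topological K-homology by McClure's theorem \cite{McC,Hop}.

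\section{Natural operations on K-theory}\label{sec:ops}

\begin{notation}
Fix $k=\Z$ or $k=\F_p$, and a subring $\Z'\subseteq\Q$. Let $K'$ be the localisation of $K$ with homotopy groups $K_*\otimes\Z'$. We view $K'$ as a presheaf of $\Einf$-rings on $\Sm_k$, where it takes connective values, and we set $\cK=\Omega^\infty K'$.

In this section $E$ denotes either $K'$ or the presheaf $X\mapsto L_\ell K(X)$, for a prime $\ell$ which is not invertible in $\Z'$. It arises from $K$ by applying an exact functor to sections. Hence it is an $\mathbf A^1$-invariant Nisnevich sheaf and satisfies the projective bundle formula. Moreover,
\begin{equation}\label{eq:cell}
 \pi_iE(P)=\pi_iE(k)\otimes K_0(P)
\end{equation}
when $P$ is a product of Grassmannians. For a presheaf of spaces $Y$ we put $E(Y)=\lim_{X\to Y}E(X)$.

An \emph{operation} is a natural transformation $(K_0\otimes\Z')^n\to\pi_iE$ of presheaves of sets on $\Sm_k$. Every class in $\pi_iE(\cK^n)$ defines an operation.
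\end{notation}

\begin{construction}
Recall that $K_0(X)\otimes\Z'$ is a $\lambda$-ring, and that it comes with a rank function to $\Z'$. Let $r\in(\Z')^n$, and let $\alpha$ be a monomial in variables $c_{a,s}$ with $1\leq a\leq n$ and $s\geq1$. We define an operation $\mu_{r,\alpha}$ with values in $K_0\otimes\Z'$. On a connected scheme, $\mu_{r,\alpha}(x_1,\dots,x_n)$ is zero unless each $x_a$ has rank $r_a$. In that case it is the value of $\alpha$ at $c_{a,s}=\gamma^s(x_a-r_a)$.

The $\gamma$-filtration of $K_0(X)$ is finite, so only finitely many $\mu_{r,\alpha}$ are non-zero on a given tuple. Therefore each formal sum
\begin{equation}\label{eq:sum}
 \sum_{r,\alpha}e_{r,\alpha}\,\mu_{r,\alpha},\qquad e_{r,\alpha}\in\pi_iE(k),
\end{equation}
is an operation.

Let $V_1,\dots,V_n$ be the tautological bundles on $\Gr(m,2m)^n$. We call the tuples $(r_a+[V_a]-m)_a$ \emph{tautological}.
\end{construction}

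\begin{lemma}\label{lem:detect}
An operation $f$ is zero if it satisfies one of the following conditions:
\begin{enumerate}
\item it vanishes on all tuples over products of projective spaces;
\item it vanishes on all tautological tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a tuple on a connected scheme $X$. Pullback to a flag bundle is injective on $\pi_iE$. So is pullback to a Jouanolou device, that is, to an affine scheme which is a torsor under a vector bundle on $X$. To prove $f(x)=0$, we may thus assume that $X$ is affine and that each $x_a$ is a $\Z'$-linear combination of classes of line bundles. These are globally generated, so $x$ is pulled back from a product $P$ of projective spaces. This settles case (1).

Assume (2), and let $x$ be a tuple on $P$. Write $x_a=r_a+y_a/N$, where $y_a\in K_0(P)$ has rank zero and $N$ is invertible in $\Z'$. Let $\varphi\colon P\to P$ raise all homogeneous coordinates to the power $N^s$. It acts on $K_0(P)$ by a triangular matrix with powers of $N$ on the diagonal. By \eqref{eq:cell}, it is bijective on $\pi_iE(P)$. For large $s$ the classes $\varphi^*y_a$ are divisible by $N$, because $[\mathcal O(1)]-1$ is nilpotent.

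We may therefore assume $N=1$. On a Jouanolou device of $P$, and for $m$ large, each $y_a$ equals $[V]-m$ for a direct summand $V\subseteq\mathcal O^{2m}$ of rank $m$. So $x$ becomes the pullback of a tautological tuple.
\end{proof}

\begin{proposition}[Compare \cite{Rio}]\label{prop:ops}
For all $i\in\Z$, the group $\pi_iE(\cK^n)$ maps isomorphically to the group of operations. Every operation is uniquely of the form \eqref{eq:sum}. In particular,
\[
 \pi_iE(\cK^n)\cong\prod_{r,\alpha}\pi_iE(k).
\]
\end{proposition}

\begin{proof}
Let $\cK_0\subseteq\cK$ be the subsheaf of rank zero classes. Translation by constants identifies the Zariski sheaf $\cK^n$ with the coproduct of copies of $\cK_0^n$ indexed by $r\in(\Z')^n$.

Consider the map $B\mathrm{GL}\to\cK_0$ given by $V\mapsto[V]-\operatorname{rk}V$. On local rings it is the plus construction followed by localisation at $\Z'$, so it is an isomorphism on $\Z'$-homology. The sheaf $E$ is $\Z'$-local, and it is hypercomplete because our schemes have finite dimension. Thus $E(\cK_0^n)\simeq E(B\mathrm{GL}^n)$. By \cite[Section 4.3]{MV}, the presheaf $B\mathrm{GL}$ is motivically equivalent to $\colim_m\Gr(m,2m)$. We obtain
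\[
 E(\cK^n)\simeq\prod_r\lim_mE(\Gr(m,2m)^n).
\]

The classes $c_{a,s}=\gamma^s([V_a]-m)$ generate the rings $K_0(\Gr(m,2m)^n)$. The tower of these rings is pro-isomorphic to the tower of quotients of $\Z[c_{a,s}]$ by the monomials of large weight, where $c_{a,s}$ has weight $s$. By \eqref{eq:cell} there is no $\lim^1$-term. So evaluation on tautological tuples is an isomorphism from $\pi_iE(\cK^n)$ to $\prod_{r,\alpha}\pi_iE(k)$.

This isomorphism factors through the group of operations. That group injects into the product by Lemma \ref{lem:detect}, and the sum \eqref{eq:sum} maps to $(e_{r,\alpha})$. All assertions follow.
\end{proof}

\begin{remark}\label{rmk:hat}
For $E=K'$, the spectrum $K'(\cK^n)$ is connective. Its ring $\pi_0$ consists of the operations $(K_0\otimes\Z')^n\to K_0\otimes\Z'$. This is a torsion-free $\lambda$-ring under the pointwise $\lambda$-operations. Every map $\cK^m\to\cK^n$, and every map $X\to\cK^n$ from a smooth scheme, induces a map of $\lambda$-rings.
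\end{remark}

\section{K-theory as a sifted colimit}\label{sec:colim}

\begin{construction}\label{con:theory}
Let $G$ be a finite group whose order is invertible in $\Z'$, acting on the presheaf of $\Einf$-rings $K'$. Until Section \ref{sec:main} the group will be trivial in the applications. Let $\cE$ be the full subcategory spanned by the objects $\cK^n$, $n\geq0$, in the $\infty$-category of presheaves of spaces on $\Sm_k$ with $G$-action. It has finite products. Define
\[
 O\colon\cE^\op\to\CAlg,\qquad O(Y)=K'(Y)^{hG},
\]
where $G$ acts by conjugation. Then $\pi_iO(Y)=(\pi_iK'(Y))^G$, so $O(Y)$ is connective. Also $\Omega^\infty O(Y)=\Map_\cE(Y,\cK)$.

Every $X\in\Sm_k$ gives an object $M_X$ of $\PS(\cE^\op)$, namely $M_X(Y)=Y(X)$. For an animated $k$-algebra $A$, let $M_A$ be the colimit of the $M_{\Spec B}$ over all smooth $k$-algebras $B$ mapping to $A$. If $\Phi$ is a functor from $\cE^\op$ to an $\infty$-category with sifted colimits, we set
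\[
 \Phi_!(A)=\tilde\Phi(M_A).
\]
The formation of $\Phi_!$ commutes with postcomposition by functors that preserve sifted colimits.
\end{construction}

\begin{lemma}\label{lem:colim}
There is a natural equivalence of $\Einf$-rings $O_!(A)\simeq K'(A)$.
\end{lemma}

\begin{proof}
Let $X\in\Sm_k$. A point $y\in Y(X)$ gives a map of $\Einf$-rings $O(Y)\to K'(Y)\to K'(X)$. These maps assemble to
\[
 \tilde O(M_X)=\colim_{(Y,\,y\in Y(X))}O(Y)\to K'(X),
\]
naturally in $X$. The index category has finite coproducts, so it is sifted. Applying $\Omega^\infty$ therefore gives the map
\[
 \colim_{(Y,y)}\Map_\cE(Y,\cK)\to\cK(X).
\]
It is an equivalence by the Yoneda lemma, since $\cK$ is an object of $\cE$. This proves the claim for smooth algebras. The general case follows from Proposition \ref{bg:K}(1).
\end{proof}

\begin{theorem}\label{thm:integral}
There is a functor $\mathbf R$ from animated rings to $\lCRan$ with underlying $\Einf$-$\Z$-algebra
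\[
 \mathbf R(A)\simeq K(A)\otimes_{K(\Z)}\Z .
\]
The $\lambda$-ring $\pi_0\mathbf R(A)$ is $K_0(A)$ with its exterior power operations.
\end{theorem}

\begin{proof}
Take $k=\Z'=\Z$ and $G$ trivial. The functor $O$ takes values in algebras over $O(\ast)=K(\Z)$. Since $K_i(\Z)$ is finitely generated, Proposition \ref{prop:ops} gives
\[
 \pi_iO(Y)=\prod K_i(\Z)=K_i(\Z)\otimes\pi_0O(Y).
\]
The ring $\pi_0O(Y)$ is torsion-free. So $O(Y)$ is flat over $K(\Z)$, and $O(Y)\otimes_{K(\Z)}\Z$ is the discrete ring $\pi_0O(Y)$.

By Remark \ref{rmk:hat}, $\pi_0O$ is a functor $\cE^\op\to\lCR\subseteq\lCRan$. Put $\mathbf R=(\pi_0O)_!$. Both the forgetful functor to $\CAlg_\Z$ and base change preserve sifted colimits. Hence the underlying $\Einf$-ring of $\mathbf R(A)$ is $O_!(A)\otimes_{K(\Z)}\Z$, and Lemma \ref{lem:colim} applies.

Finally, every class in $K_0(A)$ lies in the image of one of the maps $\pi_0O(\cK)\to K_0(A)$ of the colimit diagram. These are maps of $\lambda$-rings for the new structure by construction, and for the usual one by Remark \ref{rmk:hat}. So the two structures agree.
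\end{proof}

\begin{corollary}[Relative version]\label{cor:rel}
For every map of animated rings $B\to A$, the $\Einf$-ring $K(A)\otimes_{K(B)}K_0(B)$ is naturally an animated $\lambda$-ring.
\end{corollary}

\begin{proof}
It underlies the pushout of $\mathbf R(A)\leftarrow\mathbf R(B)\to\pi_0\mathbf R(B)$.
\end{proof}

\begin{theorem}\label{thm:charp}
The functor $A\mapsto K(A)_{(p)}$ on animated $\F_p$-algebras lifts from $\Einf$-rings to $\lCRan$. The space of lifts of $\Omega^\infty K(-)_{(p)}$ to $\lCRan$ which induce the usual $\lambda$-structure on $\pi_0$ is contractible. As an endomorphism of this lift, $\psi^p$ is equivalent to the map induced by the Frobenius of $A$.
\end{theorem}

\begin{proof}
Take $k=\F_p$, $\Z'=\Z_{(p)}$ and $G$ trivial. Then $K'(k)=\Z_{(p)}$, so $O$ takes discrete values by Proposition \ref{prop:ops}. Thus $O=\pi_0O$ is a functor to $\lambda$-rings, and $O_!$ is a lift. It induces the usual structure on $\pi_0$, as in the previous proof. We also see that $\cE$ is a $1$-category, and that its morphisms are determined by their effect on $K_0\otimes\Z_{(p)}$.

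View $\cK^n$ as a functor on animated $\F_p$-algebras. It is left Kan extended from smooth algebras, and it is a Zariski sheaf on those. Hence the $\cK^n$ span a copy of $\cE$ among functors on animated $\F_p$-algebras. By Proposition \ref{bg:lambda}(1), a lift of $\cK$ to $\lCRan$ is then a product preserving functor from the opposite category of the $\Lambda_n$ to $\cE$ which sends $\Lambda_1$ to $\cK$. These functors form a set, and each is determined by its effect on $\pi_0$. This proves uniqueness.

For the same reason, a natural endomorphism of the lift is determined by its effect on $\pi_0$. There $\psi^p$ and the Frobenius agree by Lemma \ref{lem:detect}, since both are ring maps sending a line bundle $L$ to $L^{\otimes p}$.
\end{proof}

\begin{corollary}\label{cor:div}
Let $A$ be an animated algebra over a field $F$, and let $p$ be a prime.
\begin{enumerate}
\item If $F$ has characteristic $p$, then $K_*(A)_{(p)}$ has natural divided powers in positive even degrees. The Frobenius of $A$ is zero on $K_i(A;\Z/p)$ for $i>0$.
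\item Let $F$ be algebraically closed of characteristic different from $p$, and let $x\in K_{2m}(A)$ with $m>0$. Then the image of $x^p$ in $K_{2mp}(A;\Z/p)$ is a multiple of the Bott element.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:charp} and Proposition \ref{bg:lambda}(3). In (2) we have $\pi_*K(F)^\wedge_p=\Z_p[\beta]$ by Suslin's theorem \cite[VI.1]{Wei}. Hence $K(A)^\wedge_p/(p,\beta)\simeq K(A)\otimes_{K(F)}\F_p$. This is an animated $\F_p$-algebra by Corollary \ref{cor:rel}, so $x^p=p!\,\gamma_p(x)$ vanishes in its homotopy.
\end{proof}

\section{Spectral $\lambda$-rings}\label{sec:spectral}

In Sections \ref{sec:spectral} to \ref{sec:sphere}, the letter $p$ always denotes an odd prime. Let $\mathcal C_p$ be the $\infty$-category of $K(1)$-local $\Einf$-rings at $p$ with an action of $\pc$. By Propositions \ref{bg:K1}(2) and \ref{bg:lambda}(2), $\pi_0$ is a functor from $\mathcal C_p$ to $\lambda$-rings.

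\begin{definition}[Glued $\lambda$-rings]\label{def:glued}
Let $\mathcal G$ be the comma $\infty$-category whose objects $R$ consist of
\begin{enumerate}
\item a $\lambda$-$\Zh$-algebra $R_0$;
\item an object $R_p\in\mathcal C_p$ for every $p$;
\item a map of $\lambda$-rings $R_0\to\pi_0R_p$ for every $p$.
\end{enumerate}
The \emph{underlying ring} $u(R)$ is the pullback of $\Einf$-rings
\[
\begin{tikzcd}
 u(R)\ar[r]\ar[d]&\prod_p\tau_{\geq0}R_p\ar[d]\\
 R_0\ar[r]&\prod_p\pi_0R_p .
\end{tikzcd}
\]
It is connective, with $\pi_0u(R)=R_0$ and $\pi_iu(R)=\prod_p\pi_iR_p$ for $i>0$.
\end{definition}

\begin{construction}[Free objects]
Let $F_{n,p}$ be the free object of $\mathcal C_p$ on classes $x_1,\dots,x_n$. As a $K(1)$-local $\Einf$-ring it is free on the classes $\psi^m(x_a)$ with $m\in\pc$. Let $F_n\in\mathcal G$ consist of $\Lambda_n[\frac12]$, the $F_{n,p}$, and the maps of $\lambda$-rings $\Lambda_n[\frac12]\to\pi_0F_{n,p}$ given by $x_a\mapsto x_a$.
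\end{construction}

\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}
\item We have $\Map_{\mathcal G}(F_n,R)\simeq(\Omega^\infty u(R))^n$, naturally in $R$. In particular, $F_0$ is initial and $F_n$ is the coproduct of $n$ copies of $F_1$.
\item We have $u(F_0)=j$. The $j$-algebra $u(F_n)$ is flat, with $\pi_0u(F_n)=\Lambda_n[\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mapping space in the comma category is
\[
 \Hom_\lambda(\Lambda_n[\tfrac12],R_0)\times_{\prod_p\Hom_\lambda(\Lambda_n[\frac12],\,\pi_0R_p)}\prod_p\Map_{\mathcal C_p}(F_{n,p},R_p).
\]
By freeness, this is the $n$-th power of $R_0\times_{\prod\pi_0R_p}\prod\Omega^\infty R_p$. This proves (1).

The equality $u(F_0)=j$ is \eqref{eq:j}. By Propositions \ref{bg:K1}(3) and \ref{bg:lambda}(2), the $L_p\Sph$-module $F_{n,p}$ is the $p$-completion of a sum of copies of $L_p\Sph$, indexed by a basis of $\Lambda_n\otimes\Z_{(p)}$. Let $i>0$. The group $\pi_iL_p\Sph$ is finite and $\pi_{i-1}L_p\Sph$ has bounded torsion. So completion does not change $\pi_i$ of this sum, and multiplication gives
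\[
 \pi_iL_p\Sph\otimes\Lambda_n[\tfrac12]\cong\pi_iF_{n,p}.
\]
These groups vanish for all but finitely many $p$. Taking the product over $p$, we find $\pi_ij\otimes\Lambda_n[\frac12]\cong\pi_iu(F_n)$. As $\Lambda_n[\frac12]$ is flat over $\Zh$, this proves (2).
\end{proof}

\begin{definition}[Spectral $\lambda$-rings]\label{def:spectral}
Let $\cJ\subseteq\mathcal G$ be the full subcategory on the objects $F_n$, and set $\lSp=\PS(\cJ)$. We write
\[
 U\colon\lSp\to\CAlg_j,\qquad \Lin\colon\lSp\to\lCRan_{\Z[1/2]}
\]
for the sifted colimit preserving extensions of $u$ and of $\pi_0u$. We write $\nu\colon\mathcal G\to\lSp$ for the restricted Yoneda functor.
\end{definition}

\begin{proposition}\label{prop:lin}\leavevmode
\begin{enumerate}
\item The functor $\Omega^\infty U$ is evaluation at $F_1$. In particular, $U$ is conservative.
\item There is a natural equivalence $U\circ\nu\simeq u$.
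\item The homotopy category of $\cJ$ is the category of the free $\lambda$-$\Zh$-algebras $\Lambda_n[\frac12]$. The functor $\Lin$ is left adjoint to restriction along $\cJ\to\mathrm h\cJ$.
\item The $\Einf$-ring underlying $\Lin(R)$ is naturally equivalent to $U(R)\otimes_j\Zh$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), both functors preserve sifted colimits, and they agree on $\cJ$ by Lemma \ref{lem:free}(1).

For (2), there is a natural map $U\nu(R)=\colim_{F_n\to R}u(F_n)\to u(R)$. By (1), applying $\Omega^\infty$ gives the equivalence $\nu(R)(F_1)\simeq\Omega^\infty u(R)$.

For (3), Lemma \ref{lem:free} gives $\pi_0\Map(F_n,F_m)=\Lambda_m[\frac12]^n$, so $\pi_0u$ is fully faithful on $\mathrm h\cJ$. By Proposition \ref{bg:lambda}(1), the target of $\Lin$ is $\PS(\mathrm h\cJ)$. Thus $\Lin$ is left Kan extension along the coproduct preserving functor $\cJ\to\mathrm h\cJ$.

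In (4), both sides preserve sifted colimits. On $\cJ$ they agree because $u(F_n)$ is flat over $j$.
\end{proof}

\section{K-theory is a spectral $\lambda$-ring}\label{sec:main}

We now take $k=\Z$ and $\Z'=\Zh$. We begin with the standard construction of coherent Adams operations, compare \cite[Section 3]{BH}.

\begin{lemma}\label{lem:adams}
The group $G=\{\pm1\}$ acts on the presheaf of $\Einf$-rings $K$ on $\Sm_\Z$. For every $p$, the induced action on $K_{(p)}$ extends to an action of the monoid $G\times\pc$. The map $\Pic\to\Omega^\infty K_{(p)}$ is equivariant, where an integer $m$ acts on $\Pic$ by $L\mapsto L^{\otimes m}$.
\end{lemma}

\begin{proof}
The stack $\Pic$ is a sheaf of connective $\Z$-modules. So the multiplicative monoid of integers acts on the $\Einf$-ring $\Sigma^\infty_+\Pic$. The image in $\mathrm{KGL}$ of the translate of $\beta$ by $m$ is $1-[\mathcal O(-m)]=m\beta$. This is invertible in $\mathrm{KGL}$ if $m=\pm1$, and in $\mathrm{KGL}_{(p)}$ if $m$ is prime to $p$. By Proposition \ref{bg:K}(4) and the universal property of localisation, the actions extend uniquely to $\mathrm{KGL}$ and to $\mathrm{KGL}_{(p)}$. Uniqueness also shows that they are compatible.
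\end{proof}

By Lemma \ref{lem:detect}, an element $m\in\pc$ acts on $K_0\otimes\Z_{(p)}$ as the Adams operation $\psi^m$, and $-1$ acts on $K_0$ as duality. By Proposition \ref{prop:ops}, the action of $-1$ on $\Omega^\infty K$ is then homotopic to duality, so the two agree on all K-groups. Lemma \ref{lem:adams} also makes $L_pK$ a presheaf with values in $\mathcal C_p$, equipped with an action of $G$.

\begin{lemma}\label{lem:lambdamap}
For $X\in\Sm_\Z$, the map $K_0(X)[\frac12]\to\pi_0L_pK(X)$ is a map of $\lambda$-rings.
\end{lemma}

\begin{proof}
The target is a $\Z_{(p)}$-algebra, and the map commutes with $\psi^m$ for $m\in\pc$. It remains to show that it commutes with $\delta$. We are comparing two operations with values in $\pi_0L_pK$. By Lemma \ref{lem:detect}, we may assume that $X$ is a product of projective spaces.

Then the target is $\Z_p\otimes K_0(X)$, by \eqref{eq:cell} and Proposition \ref{bg:K}(3). This ring is torsion-free, so it suffices to compare the two Frobenius lifts. They are ring maps, so it suffices to do so on a line bundle $L$. As $\Pic(X)$ is a $\Z$-module, $L$ defines an $\Einf$-map
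\[
 \Sph[t^{\pm1}]\to\Sigma^\infty_+\Pic(X)\to L_pK(X),\qquad t\mapsto[L].
\]
By Proposition \ref{bg:K1}(2), the Frobenius lift of the target sends $[L]$ to $[L]^p$. The same holds for $\psi^p$.
\end{proof}

The next lemma is the reason for introducing the group $G$.

\begin{lemma}\label{lem:even}
For $i>0$, the natural map is an isomorphism
\[
 \bigl(K_i(\Z)[\tfrac12]\bigr)^G\xrightarrow{\ \sim\ }\prod_p\bigl(\pi_iL_pK(\Z)\bigr)^G .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{bg:K}(2), the left side is finite of odd order. So it is the product of the groups $(K_i(\Z)\otimes\Z_p)^G$. By Proposition \ref{bg:K}(3), we must show that
\[
 K_i(\Z)\otimes\Z_p\to K_i(\Z[1/p])\otimes\Z_p
\]
is an isomorphism on $G$-invariants.

For $i\geq2$ the map itself is an isomorphism. This follows from the localisation sequence, since $K_s(\F_p)\otimes\Z_p=0$ for $s>0$. For $i=1$ the source is zero, and the target is $\Z[1/p]^\times\otimes\Z_p$. There $-1\in G$ acts by inversion, so the invariants vanish as well.
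\end{proof}

Let $\cE$ and $O$ be as in Construction \ref{con:theory}, now for $G=\{\pm1\}$.

\begin{proposition}\label{prop:lift}
The functor $O$ lifts along $u$ to a functor $\Phi\colon\cE^\op\to\mathcal G$.
\end{proposition}

\begin{proof}
We first determine the conjugation action of $G$ on $\pi_iE(\cK^n)$, for $E=K'$ and for $E=L_pK$. Duality is a rank preserving automorphism of the $\lambda$-ring $K_0(X)[\frac12]$, so it commutes with each $\mu_{r,\alpha}$. Hence conjugation acts on a sum \eqref{eq:sum} only through its coefficients. Proposition \ref{prop:ops} gives
\begin{equation}\label{eq:inv}
 \pi_i\bigl(E(\cK^n)^{hG}\bigr)=\prod_{r,\alpha}\bigl(\pi_iE(\Z)\bigr)^G .
\end{equation}
In particular, $\pi_0O(\cK^n)$ is the whole $\lambda$-ring of Remark \ref{rmk:hat}.

For $Y\in\cE$ we set
\[
 \Phi(Y)_0=\pi_0O(Y),\qquad\Phi(Y)_p=(L_pK)(Y)^{hG}.
\]
The ring $\Phi(Y)_p$ is a limit of $K(1)$-local $\Einf$-rings, so it is $K(1)$-local. The monoid $\pc$ acts on it through its action on $L_pK$, which commutes with $G$. Thus $\Phi(Y)_p$ lies in $\mathcal C_p$, functorially in $Y$.

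The equivariant map $K'\to L_pK$ induces a natural map $O(Y)\to\Phi(Y)_p$. We claim that it is a map of $\lambda$-rings on $\pi_0$. By Proposition \ref{prop:ops}, the evaluation maps
\[
 \pi_0\Phi(Y)_p\to\pi_0L_pK(X),\qquad X\in\Sm_\Z,\ y\in Y(X),
\]
are jointly injective. They come from morphisms in $\mathcal C_p$, so they are maps of $\lambda$-rings. The claim thus follows from Remark \ref{rmk:hat} and Lemma \ref{lem:lambdamap}.

We have defined a functor $\Phi\colon\cE^\op\to\mathcal G$ together with a natural map $O\to u\circ\Phi$. This map is the identity on $\pi_0$. On $\pi_i$ for $i>0$, it is by \eqref{eq:inv} a product of copies of the isomorphism of Lemma \ref{lem:even}.
\end{proof}

\begin{theorem}\label{thm:main}
There is a functor $\mathbf K$ from animated rings to spectral $\lambda$-rings, together with a natural equivalence of $\Einf$-rings
\[
 U\mathbf K(A)\simeq K(A)[\tfrac12].
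\]
In particular, $K(A)[\frac12]$ is naturally a $j$-algebra, and $\Lin\mathbf K(A)$ is an animated $\lambda$-ring with underlying $\Einf$-ring $K(A)[\frac12]\otimes_j\Zh$. Its $\pi_0$ is the usual $\lambda$-ring $K_0(A)[\frac12]$.
\end{theorem}

\begin{proof}
Put $\mathbf K=(\nu\circ\Phi)_!$. The functor $U$ preserves sifted colimits. By Proposition \ref{prop:lin}(2), Proposition \ref{prop:lift} and Lemma \ref{lem:colim}, we get
\[
 U\mathbf K\simeq(U\nu\Phi)_!\simeq(u\Phi)_!\simeq O_!\simeq K(-)[\tfrac12].
\]
The description of $\Lin\mathbf K(A)$ is Proposition \ref{prop:lin}(4).

For $R\in\mathcal G$, the $\lambda$-ring $\pi_0\Lin\nu(R)$ is $R_0$. So $\pi_0\Lin\mathbf K(A)$ is the colimit of the $\lambda$-rings $\pi_0O(Y)$. As in the proof of Theorem \ref{thm:integral}, this is $K_0(A)[\frac12]$ with its usual operations.
\end{proof}

\begin{remark}\label{rmk:optimal}
Let $\ell$ be a prime which generates $(\Z/p^2)^\times$. By Quillen's computation \cite[VI.2]{Wei}, the unit map $\pi_i\Sph\to K_i(\F_\ell)$ identifies the $p$-part of the image of $J$ with $K_i(\F_\ell)_{(p)}$, for $i>0$. Let $B$ be a ring spectrum with a ring map to $K(\Z)[\frac12]$. The unit map above factors $p$-locally through $\pi_iB$. Hence $\pi_ij_{(p)}$ is a direct summand of $\pi_iB_{(p)}$.
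\end{remark}

\section{Base change from the sphere}\label{sec:sphere}

The image of $J$ also explains why the sphere cannot serve as a base.

\begin{theorem}\label{thm:sphere}
For every odd prime $p$ there is a class $y\in\pi_*(j\otimes_\Sph\Z)$ of positive even degree with the following property. For every animated ring $A\neq0$, no power of the image of $y$ in $\pi_*(K(A)\otimes_\Sph\Z_{(p)})$ is divisible by $p$. Consequently, this graded ring is not the homotopy ring of an animated ring.
\end{theorem}

\begin{proof}
Let $\cA$ be the mod $p$ Steenrod algebra, with dual $\cA_*=\pi_*(\F_p\otimes_\Sph\F_p)$. Let $V$ be the cofibre of a $v_1$-self map of $\Sph/p$. Then $V\otimes L_p\Sph=0$. The homotopy groups of $j/p$ are finite, and they agree with those of $L_p\Sph/p$ in large degrees. So the total homotopy $\pi_*(V\otimes j)$ is finite. By a theorem of Mahowald and Rezk \cite[Proposition 3.2]{MR}, this implies that $H^*(j;\F_p)$ is a finitely presented $\cA$-module.

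It follows that $H^*(j;\F_p)=\cA\otimes_{\cA(n)}M$ for one of the finite subalgebras $\cA(n)$ and some $\cA(n)$-module $M$. After enlarging $n$, we may assume that $M$ contains the class $\iota$ of the ring map $j\to\F_p$. Since $\cA$ is free over $\cA(n)$, the submodule $\cA\iota=\cA\otimes_{\cA(n)}\cA(n)\iota$ surjects onto $\cA\otimes_{\cA(n)}\F_p$. Dually, the image of $H_*(j;\F_p)\to\cA_*$ contains
\[
 (\cA\otimes_{\cA(n)}\F_p)^\vee=\F_p[\bar\xi_1^{\,p^n},\dots,\bar\xi_n^{\,p},\bar\xi_{n+1},\dots]\otimes E(\bar\tau_{n+1},\bar\tau_{n+2},\dots).
\]
Choose $z\in H_*(j;\F_p)$ mapping to $\bar\tau_{n+1}$, and let $y\in H_*(j;\Z)$ be its integral Bockstein. It has degree $2p^{n+1}-2$. Its image in $\cA_*$ is $\pm\bar\xi_{n+1}$, which is not nilpotent.

A non-zero animated ring $A$ maps to a field. The rank then gives a ring map $K(A)[\frac12]\to\F_p$, whose restriction to $j$ is $\iota$. The induced ring map $\pi_*(K(A)\otimes_\Sph\Z_{(p)})\to\cA_*$ sends every power of $y$ to a non-zero element of an $\F_p$-algebra. So no power of $y$ is divisible by $p$. In the homotopy ring of an animated ring we would have $y^p=p!\,\gamma_p(y)$, by Proposition \ref{bg:lambda}(3).
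\end{proof}

\section{Non-connective K-theory}\label{sec:nonconn}

We finish with schemes and negative K-groups. Derived $\lambda$-rings \cite{Ant,AHKN} form a presentable $\infty$-category which contains $\lCRan$. The forgetful functor to $\CAlg_\Z$ is conservative and preserves limits and colimits.

Let $\mathbb K$ be non-connective K-theory, and let $a$ be procdh sheafification on schemes of finite type over $\Z$. We use two results of Kelly and Saito \cite{KS}:
\begin{enumerate}
\item The sheafification of connective K-theory is $\mathbb K$.
\item The procdh topos of $X$ has homotopy dimension at most $2\dim X$. So $(aM)(X)$ is $(-2\dim X)$-connective for every presheaf $M$ of connective spectra.
\end{enumerate}

\begin{theorem}\label{thm:nonconn}
For schemes $X$ of finite type over $\Z$, the $\Einf$-ring $\mathbb K(X)\otimes_{K(\Z)}\Z$ is naturally a derived $\lambda$-ring. For $X$ of finite type over $\F_p$, the same holds for $\mathbb K(X)_{(p)}$.
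\end{theorem}

\begin{proof}
Let $M$ be the presheaf $X\mapsto K(\mathcal O(X))$. It agrees with connective K-theory on affine schemes, so $aM=\mathbb K$. Sheafify $X\mapsto\mathbf R(\mathcal O(X))$ in derived $\lambda$-rings. The forgetful functor preserves limits and filtered colimits, so it commutes with sheafification. We thus obtain a derived $\lambda$-structure on $a(M\otimes_{K(\Z)}\Z)(X)$.

For a connective $K(\Z)$-module $N$, consider the natural map
\[
 (aM)(X)\otimes_{K(\Z)}N\to a(M\otimes_{K(\Z)}N)(X).
\]
It is an equivalence if $N$ is perfect. If $N$ is $s$-connective, then both sides are $(s-2\dim X)$-connective. The groups $K_i(\Z)$ are finitely generated, so $\Z$ is an almost perfect $K(\Z)$-module \cite[7.2.4.17]{HA}. That is, for every $s$ it receives a map from a perfect module with $s$-connective cofibre. Hence the map above is an equivalence for $N=\Z$. This proves the first claim.

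For the second, take the base change along the map of animated $\lambda$-rings $\mathbf R(\F_p)\to\Z_{(p)}$. Its underlying $\Einf$-ring is $\mathbb K(X)\otimes_{K(\F_p)}\Z_{(p)}\simeq\mathbb K(X)_{(p)}$.
\end{proof}

\end{document}
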